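\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Main}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ke}{\operatorname{Ker}}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar\partial}}
\newcommand{\mub}{{\bar\mu}}

\title[Almost K\"ahler harmonic forms via Cartan's formula]
{Harmonic forms on almost K\"ahler manifolds via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Wilson proved that, on a compact almost K\"ahler manifold, a form of
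pure bidegree is $d$-harmonic exactly when it is both $\delb$-harmonic and
$\mu$-harmonic, and they deduced Hodge and Serre dualities for such forms. This
note gives a short proof of their theorem by transposing Cartan's formula for a
Hamiltonian vector field. The proof does not use the K\"ahler identities, the
Lefschetz operator, a connection or Darboux's theorem. The almost K\"ahler
identities and hard Lefschetz duality follow afterwards in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of the Hodge diamond of a compact K\"ahler manifold come from the
agreement of its various notions of harmonic form. Cirici and Wilson \cite{CW}
found a version of this agreement which holds when the fundamental form $\omega$
is closed but the almost complex structure need not be integrable.

In that setting $d=\mub+\delb+\del+\mu$, and each of the operators
$\delta=d,\mub,\delb,\del,\mu$ has a Laplacian $\Delta_\delta$. Write
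$\Hh^{p,q}_\delta$ for its kernel on $(p,q)$-forms. The purpose of this note is
to give a simpler proof of the main result of \cite{CW}, which is Theorem 4.1
there.

\begin{Main}[Cirici--Wilson]
Let $M$ be a compact almost K\"ahler manifold of dimension $2m$. In every
bidegree,
\[\Hh_d^{p,q}=\Hh_\delb^{p,q}\cap\Hh_\mu^{p,q}=\Hh_\del^{p,q}\cap\Hh_\mub^{p,q}.\]
Complex conjugation, the Hodge star and their composite carry this space
bijectively onto the corresponding spaces in bidegrees $(q,p)$, $(m-q,m-p)$ and
$(m-p,m-q)$.
\end{Main}

The difficulty of the theorem lies in the relation
\begin{equation}\label{Lap}
\Delta_\delb+\Delta_\mu=\Delta_\del+\Delta_\mub.
\end{equation}
In \cite{CW} this is obtained by a commutator calculation from the
\textit{almost K\"ahler identities}, which compute $[\Lambda,d]$ for the adjoint
$\Lambda$ of the Lefschetz operator $L$. Those identities are taken from Weil's
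argument \cite{Weil}, \cite{Huy}, which rests on the Lefschetz decomposition and
on the formula for $\star L^j$ on primitive forms (see also \cite{CW2}). There
are other ways to reach identities of this kind. De Bartolomeis and Tomassini
\cite{BaTo} identify $[d,\Lambda]$ with the symplectic adjoint of $d$, as in
Brylinski's theorem \cite[Theorem 2.2.1]{Bry}, whose proof uses Darboux
coordinates (see also \cite{Gui}, \cite{TT}). Verbitsky \cite{Ver} bounds the
algebraic order of the operators involved and then computes in low degrees (see
also \cite{AKMM}), while Hosmer \cite{Hos} uses Dirac operators on the Clifford
bundle.

The proof below reaches \eqref{Lap} without introducing $L$ or $\Lambda$.
Twisting the $L^2$ product by $J$ gives a pairing of forms which depends only on
$\omega$. If $X$ is the Hamiltonian vector field of $f$, the adjoints of $\Lie_X$,
$\iota_X$ and $d$ for this pairing are
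\[-\Lie_X,\qquad df\wedge{}\qquad\text{and}\qquad D=i(\mub^*-\delb^*+\del^*-\mu^*).\]
So the adjoint of Cartan's formula $\Lie_X=d\iota_X+\iota_Xd$ reads
\[D(df\wedge\beta)+df\wedge D\beta=-\Lie_X\beta.\]
As $d$ commutes with $\Lie_X$, this forces $dD+Dd=0$, and \eqref{Lap} is the part
of bidegree $(0,0)$ of that equation.

The pairing, the operator $D$ and the equation $dD+Dd=0$ all belong to
symplectic Hodge theory, and the closest earlier treatments are those of
Brylinski \cite{Bry} and Guillemin \cite[Lectures 24--25]{Gui}. The last
displayed formula is also familiar for Koszul's operator $[d,\Lambda]$
\cite{Kos}, and the method of determining an operator from its commutators with
multiplications appears in \cite{Kos} and \cite{Ver}. What this note adds is the
observation that the formula for $D$ is just Cartan's formula transposed. This
removes the step on which those treatments depend, namely the identification of
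$D$ with $[d,\Lambda]$.

Section \ref{SecPrelim} fixes notation. Section \ref{SecIds} proves \eqref{Lap},
and Section \ref{SecHarm} completes the proof of the theorem. Section
\ref{SecLef} is not needed for that proof. It shows that the same formula also
yields the almost K\"ahler identities, and with them the hard Lefschetz duality
and the topological bounds of \cite{CW}.

\section{Differential forms on almost Hermitian manifolds}\label{SecPrelim}

Let $(M,J,\langle\,,\rangle)$ be an almost Hermitian manifold of dimension $2m$,
compact and without boundary, and put $\omega(X,Y)=\langle JX,Y\rangle$. The
spaces $\cA^{p,q}$ of complex $(p,q)$-forms are mutually orthogonal for the
Hermitian product
\[(\alpha,\beta)=\int_M\langle\alpha,\beta\rangle\,\frac{\omega^m}{m!}.\]
The components $\mub,\delb,\del,\mu$ of $d$ have bidegrees $(-1,2)$, $(0,1)$,
$(1,0)$, $(2,-1)$, and their formal adjoints have the opposite bidegrees. For
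$\delta=d,\mub,\delb,\del,\mu$, set
\[\Delta_\delta=\delta\delta^*+\delta^*\delta,\qquad
\Hh_\delta^{p,q}=\Ke(\Delta_\delta)\cap\cA^{p,q},\]
and
\[E_\delta(\alpha)=(\Delta_\delta\alpha,\alpha)=\|\delta\alpha\|^2+\|\delta^*\alpha\|^2.\]
The conditions $\Delta_\delta\alpha=0$, $E_\delta(\alpha)=0$ and
$\delta\alpha=\delta^*\alpha=0$ are therefore equivalent.

Let $\II$ be the automorphism of the algebra of forms given by
\[(\II\alpha)(Y_1,\dots,Y_k)=\alpha(JY_1,\dots,JY_k).\]
It multiplies $\cA^{p,q}$ by $i^{p-q}$, so $\II^{-1}T\,\II=i^{s-r}T$ for an
operator $T$ of bidegree $(r,s)$. In particular,
\begin{equation}\label{defD}
D:=\II^{-1}d^*\,\II=i(\mub^*-\delb^*+\del^*-\mu^*).
\end{equation}

For a real vector field $X$, we write $\Lie_X$ for the Lie derivative and
$X^\flat=\langle X,\cdot\,\rangle$. The adjoint of the contraction $\iota_X$ is
left multiplication by $X^\flat$. Since $\omega(X,JY)=\langle X,Y\rangle$, we have
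\begin{equation}\label{flat}
\II(\iota_X\omega)=X^\flat.
\end{equation}

Finally, by a partition of unity, every form is a finite sum of forms
\begin{equation}\label{span}
df_1\wedge\dots\wedge df_k\wedge h,
\end{equation}
where $k\geq0$, the $f_j$ are real functions on $M$ and $h$ is a complex function.

\section{Cartan's formula and the Laplacian identity}\label{SecIds}

From now on $M$ is \textit{almost K\"ahler}, that is, $d\omega=0$. The
\textit{Hamiltonian vector field} $X$ of a real function $f$ is defined by
$\iota_X\omega=df$. Its flow preserves $\omega$, because
$\Lie_X\omega=d(df)+\iota_Xd\omega=0$.

\begin{lem}\label{key}
Let $X$ be the Hamiltonian vector field of $f$. For every form $\beta$,
\[D(df\wedge\beta)=-df\wedge D\beta-\Lie_X\beta.\]
\end{lem}

\begin{proof}
Consider the non-degenerate sesquilinear pairing
$B(\alpha,\beta)=(\alpha,\II\beta)$. It depends only on $\omega$. Indeed, every
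real $1$-form can be written as $\iota_Y\omega$, and \eqref{flat} gives
\[\langle\iota_Y\omega,\II(\iota_Z\omega)\rangle=\omega(Y,Z);\]
on wedge products of real $1$-forms, $\langle\alpha,\II\beta\rangle$ is the
determinant of these pairings. So $B$ is invariant under the flow of $X$, and
differentiating gives
\[B(\Lie_X\alpha,\beta)=-B(\alpha,\Lie_X\beta).\]
Next, $d^*\II=\II D$ by \eqref{defD} and $X^\flat=\II(df)$ by \eqref{flat}, so that
\[B(d\alpha,\beta)=B(\alpha,D\beta)\qquad\text{and}\qquad
B(\iota_X\alpha,\beta)=B(\alpha,df\wedge\beta).\]
By Cartan's formula, for all $\alpha$,
\[-B(\alpha,\Lie_X\beta)=B(d\iota_X\alpha+\iota_Xd\alpha,\beta)
=B\bigl(\alpha,\,df\wedge D\beta+D(df\wedge\beta)\bigr).\qedhere\]
\end{proof}

\begin{prop}\label{anti}
We have $dD+Dd=0$ and $\Delta_\delb+\Delta_\mu=\Delta_\del+\Delta_\mub$.
\end{prop}

\begin{proof}
Put $P=dD+Dd$. Lemma \ref{key}, applied to $\beta$ and to $d\beta$, gives
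\begin{align*}
dD(df\wedge\beta)&=df\wedge dD\beta-d\Lie_X\beta,\\
Dd(df\wedge\beta)&=df\wedge Dd\beta+\Lie_Xd\beta.
\end{align*}
Adding these, $P(df\wedge\beta)=df\wedge P\beta$. Moreover $D$ vanishes on
functions, so the lemma with $\beta=1$ gives $Pf=D(df)=0$. Being complex linear,
$P$ kills all functions, hence all forms \eqref{span}. Thus $P=0$.

Now expand $P$ using \eqref{defD}. The four components of $d$ have distinct
bidegrees, so a term has bidegree $(0,0)$ exactly when it pairs a component with
its own adjoint. The sum of these terms is
\[i(\Delta_\mub-\Delta_\delb+\Delta_\del-\Delta_\mu)=0.\qedhere\]
\end{proof}

\begin{rmk}
Write $[\,,]$ for the graded commutator. The parts of $P=0$ of bidegrees
$(3,-3)$, $(2,-2)$ and $(1,-1)$ are
\[[\mu,\mub^*]=0,\qquad[\mu,\delb^*]=[\del,\mub^*],\qquad
[\del,\delb^*]=[\delb,\mub^*]+[\mu,\del^*].\]
These relations are derived one at a time in \cite[Section 3]{CW}. Note also that
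this section applies to non-compact $M$, on taking all functions and forms with
compact support, since such forms determine a differential operator.
\end{rmk}

\section{Harmonic forms and dualities in the compact case}\label{SecHarm}

The Hodge star enters only in the dualities. It is complex linear, maps
$\cA^{p,q}$ to $\cA^{m-q,m-p}$, and satisfies $d^*=-\star d\,\star$ and
$\star^2=(-1)^k$ on $k$-forms.

\begin{thm}[Cirici--Wilson]\label{main}
Let $M$ be a compact almost K\"ahler manifold of dimension $2m$. In every
bidegree,
\[\Hh_d^{p,q}=\Hh_\delb^{p,q}\cap\Hh_\mu^{p,q}=\Hh_\del^{p,q}\cap\Hh_\mub^{p,q}.\]
These spaces have the following symmetries.
\begin{enumerate}
\item \emph{(Complex conjugation)}.
$\overline{\Hh_\delb^{p,q}\cap\Hh_\mu^{p,q}}=\Hh_\delb^{q,p}\cap\Hh_\mu^{q,p}$.
\item \emph{(Hodge duality)}.
$\star:\Hh_\delb^{p,q}\cap\Hh_\mu^{p,q}\to\Hh_\delb^{m-q,m-p}\cap\Hh_\mu^{m-q,m-p}$
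is an isomorphism.
\item \emph{(Serre duality)}.
$\Hh_\delb^{p,q}\cap\Hh_\mu^{p,q}\cong\Hh_\delb^{m-p,m-q}\cap\Hh_\mu^{m-p,m-q}$.
\end{enumerate}
\end{thm}

The bar in (1) is left implicit in \cite{CW}.

\begin{proof}
Let $\alpha\in\cA^{p,q}$. The four components of $d\alpha$ are mutually
orthogonal, as are those of $d^*\alpha$. Hence
$E_d(\alpha)=E_\mub(\alpha)+E_\delb(\alpha)+E_\del(\alpha)+E_\mu(\alpha)$, and
Proposition \ref{anti} gives
\[E_d(\alpha)=2\bigl(E_\delb(\alpha)+E_\mu(\alpha)\bigr)
=2\bigl(E_\del(\alpha)+E_\mub(\alpha)\bigr).\]
All the terms are non-negative, so the three spaces coincide.

As in \cite{CW}, it is now enough to check the symmetries for $\Hh_d^{p,q}$. This
space is cut out by the equations $d\alpha=0$ and $d{\star}\alpha=0$. Conjugation
preserves each equation and $\star$ interchanges them. Both maps are involutions
up to sign, so (1) and (2) follow. Their composite
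$\alpha\mapsto\star\bar\alpha$ is a conjugate-linear bijection
$\Hh_d^{p,q}\to\Hh_d^{m-p,m-q}$. It takes a complex basis to a complex basis,
which proves (3).
\end{proof}

\section{Lefschetz duality and topological bounds}\label{SecLef}

Let $L\alpha=\omega\wedge\alpha$ and $\Lambda=L^*$. Since $d\omega=0$, we have
$[L,d]=0$ and, by taking adjoints, $[\Lambda,d^*]=0$. The remaining almost
K\"ahler identities are the bidegree components of the next result.

\begin{prop}\label{AK}
We have $[d,\Lambda]=D$ and $[L,d^*]=\II^{-1}d\,\II$.
\end{prop}

\begin{proof}
Let $X$ be the Hamiltonian vector field of $f$, so that $(JX)^\flat=df$ and
$\iota_{JX}\omega=-X^\flat$. The Leibniz rule gives
$\iota_{JX}L\alpha=L\iota_{JX}\alpha-X^\flat\wedge\alpha$, whose adjoint is
\[\Lambda(df\wedge\beta)=df\wedge\Lambda\beta-\iota_X\beta.\]
Therefore
\begin{align*}
[d,\Lambda](df\wedge\beta)
&=d(df\wedge\Lambda\beta-\iota_X\beta)+df\wedge\Lambda d\beta-\iota_Xd\beta\\
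&=-df\wedge[d,\Lambda]\beta-\Lie_X\beta.
\end{align*}
This is the recursion satisfied by $D$ in Lemma \ref{key}. Both operators vanish
on functions, so they agree on all forms \eqref{span}. The second identity is the
adjoint of the first, as $\II$ is unitary.
\end{proof}

Put $\ell^{p,q}=\dim(\Hh_\delb^{p,q}\cap\Hh_\mu^{p,q})$, and let $b^k$ be the
$k$-th Betti number of $M$. A $d$-harmonic form is orthogonal to all exact forms,
so $\bigoplus_{p+q=k}\Hh_d^{p,q}$ injects into de Rham cohomology. By Theorem
\ref{main},
\begin{equation}\label{betti}
\sum_{p+q=k}\ell^{p,q}\leq b^k<\infty.
\end{equation}

\begin{cor}[{\cite[Theorem 5.1]{CW}}]\label{HL}
The operators $L$, $\Lambda$ and $[L,\Lambda]$ make
\[\bigoplus_{p,q}\Hh_d^{p,q}=\Ke(\Delta_\delb+\Delta_\mu)\]
a finite dimensional $\mathfrak{sl}(2,\CC)$-module, and
$L^{m-k}:\Hh_d^{p,k-p}\to\Hh_d^{p+m-k,m-p}$ is an isomorphism whenever
$0\leq p\leq k\leq m$.
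\end{cor}

\begin{proof}
The displayed equality follows from Theorem \ref{main}, since $\Delta_\delb$ and
$\Delta_\mu$ are non-negative and preserve bidegree. Let $\alpha\in\Hh_d^{p,q}$.
Then $\II\alpha$ is a constant multiple of $\alpha$, so Proposition \ref{AK}
gives $d\Lambda\alpha=0$ and $d^*L\alpha=0$. Also $dL\alpha=Ld\alpha=0$ and
$d^*\Lambda\alpha=\Lambda d^*\alpha=0$. Hence $L\alpha$ and $\Lambda\alpha$ are
$d$-harmonic.

We finish as in \cite{CW}, with two facts of linear algebra
\cite[Propositions 1.2.26 and 1.2.30]{Huy}: on $k$-forms, $[L,\Lambda]$ is
multiplication by $k-m$, and $L^{m-k}$ is injective if $k\leq m$. The first gives
the $\mathfrak{sl}(2,\CC)$ relations. The second gives the isomorphism, because
its source and target have the same finite dimension by Hodge duality and
\eqref{betti}.
\end{proof}

\begin{cor}[{\cite[Theorem 4.3]{CW}}]
For $0\leq k\leq m$ we have $\ell^{k,k}\geq1$,
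\[2\sum_{0\leq p\leq k}\ell^{p,2k+1-p}\leq b^{2k+1}\qquad\text{and}\qquad
\ell^{k,k}+2\sum_{0\leq p<k}\ell^{p,2k-p}\leq b^{2k}.\]
\end{cor}

\begin{proof}
The non-zero form $\omega^k=L^k1$ lies in $\Hh_d^{k,k}$ by Corollary \ref{HL}.
Since $\ell^{p,q}=\ell^{q,p}$, the left sides of the two inequalities are the
sums in \eqref{betti} for the degrees $2k+1$ and $2k$.
\end{proof}

\end{document}
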